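\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{otp}}
\newcommand{\chang}{\twoheadrightarrow}
\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition}
\newtheorem{Def}[Th]{\bf DEFINITION}

\title{SUCCESSORS OF SINGULAR CARDINALS AND THE TREE PROPERTY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, under mild arithmetic assumptions, making the successor of a singular cardinal into the successor of a regular cardinal creates a special Aronszajn tree. It follows that (a) if $\aleph_2$ has the tree property, then it is Mahlo in every inner model of GCH, and (b) the Proper Forcing Axiom refutes $(\lambda^+,\lambda)\chang(\aleph_2,\aleph_1)$ for every singular $\lambda$ of cofinality at most $\aleph_1$.
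\end{abstract}

\section{Introduction}

Let $\sigma$ be a regular uncountable cardinal. Specker \cite{Specker} proved that there is a special $\sigma^+$-Aronszajn tree if $2^{<\sigma}=\sigma$. If there is no such tree, then $\sigma^+$ is Mahlo in $L$, and conversely a Mahlo cardinal suffices to get rid of these trees \cite{Mitchell}. Can $L$ be replaced with an arbitrary inner model $W$ of GCH? Specker's counting argument disposes of all cases but one, namely that $\sigma^+$ is in $W$ the successor of a \emph{singular} cardinal $\lambda$. In $L$ one then appeals to $\square_\lambda$. An arbitrary $W$, however, need not contain any $\lambda^+$-Aronszajn tree \cite{MS}, so the tree has to be produced by the collapse itself.

The same configuration arises from Chang's conjecture $(\lambda^+,\lambda)\chang(\sigma^+,\sigma)$, with $W$ the transitive collapse of a witnessing structure. Instances with $\lambda$ singular of cofinality $\sigma$ are consistent relative to large cardinals \cite{LMS,EH}. Here too one may ask whether they are compatible with the tree property at $\sigma^+$. Foreman and Magidor \cite{FM} showed that the Proper Forcing Axiom (PFA) refutes $(\aleph_3,\aleph_2)\chang(\aleph_2,\aleph_1)$, and Cox and Eskew \cite{CE} derived weak squares from saturation properties of ideals on $\sigma^+$. For singular $\lambda$, Sharon and Viale \cite{SV} showed that Martin's Maximum refutes $(\lambda^+,\lambda)\chang(\aleph_2,\aleph_1)$. Their approach is based on reflection of stationary subsets of $\aleph_2$, which follows neither from the tree property nor from PFA.

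We answer the first question, and we answer the second for the singular cardinals that we call \emph{tame} (Definition 3.1). These include all singular strong limit cardinals and, under PFA, all singular cardinals of cofinality at most $\aleph_1$. The main result is the following (see Proposition 4.4).

\begin{Th}
Let $W$ be a transitive model of ZFC in which $\lambda$ is a tame singular cardinal. If $(\lambda^+)^W=\sigma^+$, where $\sigma$ is regular and uncountable, then there is a special $\sigma^+$-Aronszajn tree.
\end{Th}

No covering or chain condition is assumed of the pair $(W,V)$. We draw three consequences (see Corollaries 5.2, 5.4 and 6.3).

\begin{Th}
Suppose that $\sigma$ is regular and uncountable and there is no special $\sigma^+$-Aronszajn tree. Then:
\begin{enumerate}[\rm (i)]
\item $\sigma^+$ is Mahlo in every inner model of GCH.
\item $(\lambda^+,\lambda)\chang(\sigma^+,\sigma)$ fails for every tame singular $\lambda>\sigma$.
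\item For every strong limit $\lambda$ with $\cf(\lambda)\leq\sigma<\lambda$, there are $\lambda^+$ subsets of $\lambda$, each of size $\cf(\lambda)$, no $\sigma^+$ of which are included in one set of size $\sigma$.
\end{enumerate}
\end{Th}

For small cofinalities, Martin's Maximum can thus be weakened to PFA in the theorem of Sharon and Viale (see Corollary 5.6).

\begin{Th}
PFA implies that $(\lambda^+,\lambda)\chang(\aleph_2,\aleph_1)$ fails for every singular $\lambda$ that is a strong limit or has cofinality at most $\aleph_1$.
\end{Th}

Part (i) of Theorem 1.2 is sharp. Mahloness cannot be improved to weak compactness \cite{Mitchell}, and the statement is false for singular $\sigma$ \cite{MS}. Our answer to the second question is not complete, since we do not know whether tameness can be dropped.

\medskip

Section 2 contains a combinatorial result on matrices of subsets of $\sigma^+$. In Section 3 we use it to show that $\lambda$ must have cofinality $\sigma$ in $V$. Section 4 gives the construction of a weak square sequence, using exact upper bounds at the points where counting is not available. Inner models of GCH and Chang's conjecture are treated in Section 5, and sparse families in Section 6.

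\section{Matrices of sets}

{\bf From now on $\sigma$ is a fixed regular uncountable cardinal, and $\kappa=\sigma^+$.} Cardinalities and cofinalities are computed in $V$ unless another model is indicated.

\begin{Def}
Let $I$ be a set. A family $\langle B(\gamma,i):\gamma<\kappa,\ i\in I\rangle$, where $B(\gamma,i)\subseteq\gamma$, is a \emph{coherent matrix} if:
\begin{itemize}
\item each $\gamma<\kappa$ is the union of fewer than $\sigma$ of the sets $B(\gamma,i)$;
\item for each $\gamma<\kappa$ and $i\in I$, there is $J(\gamma,i)\subseteq I$ of size less than $\sigma$ such that
\[B(\gamma,i)\cap\beta=\bigcup_{j\in J(\gamma,i)}B(\beta,j)\quad\text{for all }\beta\in B(\gamma,i).\]
\end{itemize}
\end{Def}

Note that $J(\gamma,i)$ does not depend on $\beta$.

\begin{Pro}
In a coherent matrix with $|I|\leq\sigma$, the order types of the sets $B(\gamma,i)$ are unbounded in $\kappa$.
\end{Pro}

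{\bf Proof.} Assume that they are all less than $\rho<\kappa$. Write $I=\bigcup_{\zeta<\sigma}I_\zeta$ and $\rho=\bigcup_{\zeta<\sigma}R_\zeta$ as continuous increasing unions of sets of size less than $\sigma$. Closing off in $\omega$ steps, we find for each $\gamma<\kappa$ some $\zeta<\sigma$ such that
\begin{itemize}
\item $\gamma=\bigcup_{i\in I_\zeta}B(\gamma,i)$;
\item $J(\gamma,i)\subseteq I_\zeta$ and $\ot(B(\gamma,i))\in R_\zeta$ for all $i\in I_\zeta$.
\end{itemize}
Fix $\zeta$ that works for all $\gamma$ in some $A\subseteq\kappa$ of size $\kappa$. For $\beta\in A$, put $\mathcal B_\beta=\{B(\beta,j):j\in I_\zeta\}$. Let
\[\mathcal B=\{\kappa\}\cup\bigcup_{\beta\in A}\mathcal B_\beta\qquad\text{and}\qquad R=R_\zeta\cup\{\kappa\}.\]
Every member of $\mathcal B$ has its order type in $R$. If $\beta\in B$, then any subset of $B\cap\beta$ has smaller order type than $B$. Hence:

\smallskip
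$(\ast)$ If $B\in\mathcal B$ and $\beta\in A\cap B$, then $B\cap\beta$ is a union of members of $\mathcal B_\beta$ of order type less than $\ot(B)$.

\medskip

{\bf Claim.} For each $r\in R$ there is $u_r:A\rightarrow\sigma$ such that $|\{\beta\in A\cap B:u_r(\beta)\leq\xi\}|<\sigma$ whenever $\xi<\sigma$ and $B\in\mathcal B$ has order type $r$.

\smallskip

{\bf Proof of the claim.} We use induction on $r$. For $\beta\in A$, let $v(\beta)=\sup\{u_s(\beta):s\in R\cap r\}$. Since $|R|<\sigma$, we have $v(\beta)<\sigma$. Let $N(\beta)$ consist of all $\alpha\in A$ such that $v(\alpha)=v(\beta)$ and $\alpha$ belongs to a member of $\mathcal B_\beta$ of order type less than $r$.

If $B'\in\mathcal B_\beta$ has order type $s<r$, then $u_s(\alpha)\leq v(\beta)$ for all $\alpha\in N(\beta)\cap B'$. So $|N(\beta)\cap B'|<\sigma$ by the induction hypothesis. As $|\mathcal B_\beta|<\sigma$, we get $|N(\beta)|<\sigma$. We may therefore set
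\[u_r(\beta)=\max\{v(\beta),\ot(N(\beta))\}.\]

Now let $B\in\mathcal B$ have order type $r$. For $\beta\in A\cap B$, put
\[w(\beta)=\ot(\{\alpha\in A\cap B\cap\beta:v(\alpha)=v(\beta)\}).\]
By $(\ast)$, the set on the right is included in $N(\beta)$. Thus both $v(\beta)$ and $w(\beta)$ are at most $u_r(\beta)$. The map $\beta\mapsto(v(\beta),w(\beta))$ is one-to-one on $A\cap B$, and it sends $\{\beta\in A\cap B:u_r(\beta)\leq\xi\}$ into $(\xi+1)\times(\xi+1)$. The claim follows.

\medskip

Taking $r=\kappa$ and $B=\kappa$, we see that $A$ is the union of $\sigma$ sets of size less than $\sigma$. This is absurd.
\hfill$\square$

\section{The cofinality of $\lambda$}

\begin{Def}
For infinite cardinals $\nu\leq\rho$, let $\cf([\rho]^{\leq\nu})$ be the least size of a cofinal subset of $([\rho]^{\leq\nu},\subseteq)$. A singular cardinal $\lambda$ is \emph{tame} if:
\begin{enumerate}[\rm (a)]
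\item $\cf([\rho]^{\leq\nu})\leq\lambda$ for all infinite cardinals $\nu\leq\rho<\lambda$;
\item $2^\tau\leq\lambda$ for every cardinal $\tau<2^{\cf(\lambda)}$.
\end{enumerate}
\end{Def}

\begin{Obs}
\begin{enumerate}[\rm (i)]
\item Every singular strong limit cardinal is tame.
\item If $\lambda$ is tame, then $\rho^\tau\leq\lambda$ whenever $\rho<\lambda$ and $\tau<2^{\cf(\lambda)}$.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) is immediate. For (ii) we may take $\rho$ and $\tau$ infinite. If $\rho\leq\tau$, then $\rho^\tau=2^\tau$. Otherwise $\rho^\tau\leq 2^\tau\cdot\cf([\rho]^{\leq\tau})$.
\hfill$\square$

\medskip

By a \emph{model} we mean a transitive set or class satisfying ZFC. Our proofs use only a fixed finite fragment of ZFC in the model, and we will take advantage of this in Section 5.

Let $W$ be a model, and $\lambda$ a cardinal of $W$ with $(\lambda^+)^W=\kappa$. Then $|\lambda|=\sigma$. Shelah \cite[Chapter VII]{Shelah} proved that $\cf(\lambda)=\sigma$ if in $W$ either $\lambda$ is regular or $\square_\lambda$ holds. Cummings \cite{Cummings}, who was studying a question of Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC}, obtained the same conclusion from a good scale. We have neither squares nor good scales at our disposal, so we use covering instead.

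\begin{Pro}
Let $W$ be a model in which $\lambda$ is a singular cardinal satisfying clause {\rm (a)} of Definition 3.1. If $(\lambda^+)^W=\kappa$, then $\cf(\lambda)=\sigma$.
\end{Pro}

{\bf Proof.} We first work in $W$. Put $\theta=\cf(\lambda)$, and let $\langle\lambda_i:i<\theta\rangle$ be an increasing sequence of cardinals above $\theta$ with supremum $\lambda$. For $0<\beta<\lambda^+$, fix a surjection $e_\beta:\lambda\rightarrow\beta$. By (a), for each $i<\theta$ there is $P_i\subseteq[\lambda]^{\leq\lambda_i}$ of size at most $\lambda$ such that $\emptyset\in P_i$ and every bounded subset of $\lambda$ of size at most $\lambda_i$ is included in a member of $P_i$. Put
\[I=\{(i,p):i<\theta\text{ and }p\in P_i\}.\]

Take a large regular $\chi$. Expand $(H(\chi),\in)$ by a well-ordering $\lhd$ and by constants for $\lambda$ and the three sequences just chosen. For $\gamma<\lambda^+$ and $(i,p)\in I$, let $X(\gamma,i,p)$ be the Skolem hull of $\lambda_i\cup\{p,\gamma\}$ in this structure, and set
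\[B(\gamma,(i,p))=X(\gamma,i,p)\cap\gamma.\]
The hull has size $\lambda_i$, so $\ot(B(\gamma,(i,p)))<\lambda$. The hull includes $\theta$, so it contains $\lambda_k$ and $P_k$ for every $k<\theta$. It also includes $p$, since $|p|\leq\lambda_i$.

Fix $\gamma$, $(i,p)$ and $k<\theta$, and write $X=X(\gamma,i,p)$. For each Skolem term $t$, the set
\[y_t=\{t(\vec\xi,p,\gamma):\vec\xi\text{ is a tuple from }\lambda_i\}\cap\lambda_k\]
is an element of $X$. Hence so is the $\lhd$-least $q_t\in P_i$ with $y_t\subseteq q_t$. Let $Q(\gamma,i,p,k)$ be the set of all these $q_t$. It is a countable subset of $X\cap P_i$ whose union includes $X\cap\lambda_k$.

Now return to $V$, and assume that $\cf(\lambda)<\sigma$. Choose a cofinal $S\subseteq\theta$ of size less than $\sigma$.

\medskip

{\bf Claim.} The sets $B(\gamma,(i,p))$ form a coherent matrix.

\smallskip

{\bf Proof of the claim.} For $\gamma>0$ we have $e_\gamma[\lambda_i]\subseteq B(\gamma,(i,\emptyset))$, and so $\gamma=\bigcup_{i\in S}B(\gamma,(i,\emptyset))$.

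Given $\gamma$ and $(i,p)$, let $X=X(\gamma,i,p)$ and
\[J=\{(i,q):q\in Q(\gamma,i,p,k)\text{ for some }k\in S\}.\]
Then $|J|<\sigma$. Let $\beta\in X\cap\gamma$. If $(i,q)\in J$, then $\lambda_i\cup\{q,\beta\}\subseteq X$, whence $B(\beta,(i,q))\subseteq X\cap\beta$. Conversely, let $\alpha\in X\cap\beta$. By elementarity, $\alpha=e_\beta(\xi)$ for some $\xi\in X\cap\lambda$. Take $k\in S$ with $\xi<\lambda_k$, and then $q\in Q(\gamma,i,p,k)$ with $\xi\in q$. Since $q\subseteq X(\beta,i,q)$, we obtain $\alpha\in B(\beta,(i,q))$. The claim is proved.

\medskip

As $|I|\leq\sigma$ and all order types are less than $\lambda<\kappa$, the claim contradicts Proposition 2.2.
\hfill$\square$

\section{Weak squares}

\begin{Def}
$\square^\ast_\sigma$ asserts that one can choose, for each limit ordinal $\alpha<\kappa$, a closed unbounded $C_\alpha\subseteq\alpha$ of order type at most $\sigma$ in such a way that for every $\beta<\kappa$,
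\[|\{C_\alpha\cap\beta:\beta<\alpha\text{ and }\beta\text{ is a limit point of }C_\alpha\}|\leq\sigma.\]
\end{Def}

\begin{fact} {\rm (\cite{Jensen})}
$\square^\ast_\sigma$ holds if and only if there is a special $\sigma^+$-Aronszajn tree.
\end{fact}

For ordinal-valued functions on a regular cardinal $\theta$, we write $f<^\ast g$ (respectively, $f\leq^\ast g$) if $f(i)<g(i)$ (respectively, $f(i)\leq g(i)$) for all large enough $i<\theta$. The next result is due to Shelah.

\begin{fact} {\rm (\cite{Shelah}, see also \cite{AM})}
Let $\langle f_\beta:\beta<\alpha\rangle$ be a $<^\ast$-increasing sequence of functions on $\theta$, where $\cf(\alpha)>2^\theta$. Then the sequence has an exact upper bound. That is, there is $g$ such that $f_\beta<^\ast g$ for all $\beta<\alpha$, and every $h<^\ast g$ satisfies $h<^\ast f_\beta$ for some $\beta<\alpha$.
\end{fact}

For each limit ordinal $\eta<\kappa$, we fix a closed unbounded $\ell_\eta\subseteq\eta$ of order type $\cf(\eta)$. Notice that $|\ell_\eta\cap\varepsilon|<\sigma$ for every $\varepsilon<\eta$.

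\begin{Pro}
Let $W$ be a model in which $\lambda$ is a tame singular cardinal. If $(\lambda^+)^W=\kappa$, then $\square^\ast_\sigma$ holds.
\end{Pro}

{\bf Proof.} Put $\theta=\cf^W(\lambda)$ and $\mu=(2^\theta)^W$. By Proposition 3.3,
\[\cf(\theta)=\cf(\lambda)=\sigma.\]
Let $\mathcal F$ be the set of all functions in $W$ from an ordinal less than $\mu$ to an ordinal less than $\lambda$. By tameness, $\mu\leq\lambda$. So by Observation 3.2, $\mathcal F$ has size at most $\lambda$ in $W$, and hence $|\mathcal F|\leq\sigma$.

We define $C_\alpha$ according to the value of $\eta=\cf^W(\alpha)$, which is less than $\lambda$. In each of the two cases we show that, for fixed $\beta$, at most $\sigma$ sets $C_\alpha\cap\beta$ arise.

\medskip

\underline{Case 1}: $\eta\leq\mu$. This is a version of Specker's counting. Choose in $W$ an increasing, continuous, cofinal $c_\alpha:\eta\rightarrow\alpha$, and put $C_\alpha=c_\alpha[\ell_\eta]$.

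Fix $\beta<\kappa$ and an injection $d:\beta\rightarrow\lambda$ in $W$. If $\beta<\alpha$ is a limit point of $C_\alpha$, then $\beta=c_\alpha(\varepsilon)$ for some $\varepsilon<\eta$, and $C_\alpha\cap\beta=c_\alpha[\ell_\eta\cap\varepsilon]$. Since $\cf(\lambda)=\sigma$, there is $\rho<\lambda$ with $d[C_\alpha\cap\beta]\subseteq\rho$. Define $w$ on $\varepsilon$ by $w(\xi)=\min\{d(c_\alpha(\xi)),\rho\}$. Then $w\in\mathcal F$ and
\[C_\alpha\cap\beta=d^{-1}[w[\ell_\eta\cap\varepsilon]].\]
There are at most $\sigma$ pairs $(\eta,w)$, so this case is settled.

\medskip

\underline{Case 2}: $\eta>\mu$. We begin with some preparations in $W$ that do not depend on $\alpha$. Let $\langle\lambda_i:i<\theta\rangle$ be an increasing sequence of regular cardinals above $\theta$ with supremum $\lambda$. Any $\lambda$ members of $\prod_{i<\theta}\lambda_i$ have a $<^\ast$-upper bound in this product, so the product contains a $<^\ast$-increasing sequence $\langle f_\beta:\beta<\lambda^+\rangle$. For each limit $\delta<\lambda$, fix an increasing cofinal map $L_\delta:\cf^W(\delta)\rightarrow\delta$.

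\medskip

{\bf Claim 1.} In $W$, the sequence $\langle f_\beta:\beta<\alpha\rangle$ has an exact upper bound $g_\alpha$ such that each $g_\alpha(i)$ is a limit ordinal less than $\lambda_i$ of cofinality at most $\eta$.

\smallskip

{\bf Proof of Claim 1.} Work in $W$, and let $g$ be given by Fact 4.3. Let $E\subseteq\alpha$ be cofinal of size $\eta$. We check that each of the following three sets $Z$ is bounded in $\theta$.
\begin{itemize}
\item $Z=\{i:f_\alpha(i)<g(i)\}$. For $i\in Z$, put $h(i)=f_\alpha(i)$.
\item $Z=\{i:g(i)\text{ is a successor}\}$. For $i\in Z$, let $h(i)$ be the predecessor of $g(i)$.
\item $Z=\{i:\cf(g(i))>\eta\}$. For $i\in Z$, put $h(i)=\sup(\{f_\beta(i):\beta\in E\}\cap g(i))$.
\end{itemize}
In each case extend $h$ by $0$ outside $Z$. Then $h<^\ast g$, so $h<^\ast f_\beta$ for some $\beta\in E$. But $f_\beta(i)\leq h(i)$ for all large enough $i\in Z$. Hence $Z$ is bounded. Moreover $g(i)>0$ for all large enough $i$. So it suffices to change the value of $g$ to $\omega$ on a bounded set. This proves Claim 1.

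\medskip

Let $t_\alpha(i)=\cf^W(g_\alpha(i))$ for $i<\theta$. Then $t_\alpha\in\mathcal F$, and $g_\alpha\restriction j\in\mathcal F$ for every $j<\theta$. Put $\Pi(t_\alpha)=W\cap\prod_{i<\theta}t_\alpha(i)$. For $s\in\Pi(t_\alpha)$, define
\[h_{\alpha,s}(i)=L_{g_\alpha(i)}(s(i))\qquad\text{and}\qquad b_\alpha(s)=\min\{\beta:h_{\alpha,s}\leq^\ast f_\beta\}.\]
Since $h_{\alpha,s}$ is in $W$ and lies below $g_\alpha$, we have $b_\alpha(s)<\alpha$. Also, $s\leq^\ast s'$ implies $b_\alpha(s)\leq b_\alpha(s')$.

For $\beta<\alpha$, let $s_\beta(i)$ be the least $\xi$ with $f_\beta(i)\leq L_{g_\alpha(i)}(\xi)$, or $0$ if there is no such $\xi$. The sequence $\langle s_\beta:\beta<\alpha\rangle$ is $\leq^\ast$-nondecreasing, and by exactness it is cofinal in $(\Pi(t_\alpha),\leq^\ast)$. Furthermore $b_\alpha(s_\beta)\geq\beta$. Thus the range of $b_\alpha$ is cofinal in $\alpha$, and in $V$ the set $\Pi(t_\alpha)$ has a nondecreasing cofinal sequence of length at most $\sigma$.

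For each $t$ of the form $t_\alpha$, fix in $V$ one such sequence $\langle s^t_\xi:\xi<\sigma_t\rangle$. It is essential that it depend on $t$ only, and not on $\alpha$. Now put
\[\beta^\alpha_\xi=b_\alpha(s^t_\xi),\qquad\text{where }t=t_\alpha\text{ and }\xi<\sigma_t.\]
These ordinals form a nondecreasing cofinal sequence in $\alpha$. Let $C_\alpha$ be the closure in $\alpha$ of its range.

Fix $\beta<\kappa$, and write $\beta=\bigcup_{\rho<\sigma}a_\rho$ as an increasing union of sets of size less than $\sigma$. Suppose that $\beta<\alpha$ is a limit point of $C_\alpha$. Let $\zeta<\sigma$ be least with $\beta^\alpha_\zeta\geq\beta$. Then $C_\alpha\cap\beta$ is the closure in $\beta$ of $\{\beta^\alpha_\xi:\xi<\zeta\}$. Pick $\rho<\sigma$ such that the latter set is included in $a_\rho$. Write $t=t_\alpha$ and $h_\xi=h_{\alpha,s^t_\xi}$.

\medskip

{\bf Claim 2.} There are $i<j<\theta$ such that for every $\xi<\zeta$,
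\[\beta^\alpha_\xi=\min\{\gamma\in a_\rho:h_\xi(k)\leq f_\gamma(k)\text{ for all }k\in[i,j)\}.\]

{\bf Proof of Claim 2.} We have $h_\xi\leq^\ast f_{\beta^\alpha_\xi}$ for each $\xi<\zeta$. Since $\zeta<\sigma=\cf(\theta)$, all these inequalities hold pointwise from a single $i<\theta$ on. If $\xi<\zeta$ and $\gamma\in a_\rho\cap\beta^\alpha_\xi$, then $h_\xi\not\leq^\ast f_\gamma$, so $h_\xi(k)>f_\gamma(k)$ for some $k\geq i$. There are fewer than $\sigma$ such pairs $(\xi,\gamma)$. Choose one $k$ for each of them, and take $j<\theta$ above $i$ and all the chosen ordinals. This proves Claim 2.

\medskip

The function $h_\xi\restriction j$ is computed from $t$, $\xi$ and $g_\alpha\restriction j$. So by Claim 2, $C_\alpha\cap\beta$ is determined by the tuple
\[(t,\ g_\alpha\restriction j,\ \zeta,\ \rho,\ i,\ j)\in\mathcal F\times\mathcal F\times\sigma\times\sigma\times\theta\times\theta.\]
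There are only $\sigma$ such tuples.
\hfill$\square$

\medskip

Theorem 1.1 follows from Proposition 4.4 and Fact 4.2.

\medskip

{\bf QUESTION.} Does Proposition 4.4 hold for every singular cardinal $\lambda$ of $W$?

\section{Inner models and Chang's conjecture}

The following is essentially known (see \cite{Specker} and \cite{Mitchell}). We include the argument for completeness.

\begin{Obs}
Let $W$ be a model. Then $\square^\ast_\sigma$ holds in each of the following cases:
\begin{enumerate}[\rm (i)]
\item In $W$, $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$.
\item In $W$, $\kappa$ is inaccessible but not Mahlo.
\end{enumerate}
\end{Obs}

{\bf Proof.} For limit $\alpha<\kappa$, let $\eta_\alpha=\cf^W(\alpha)$. Choose in $W$ an increasing, continuous, cofinal $c_\alpha:\eta_\alpha\rightarrow\alpha$, and put $C_\alpha=c_\alpha[\ell_{\eta_\alpha}]$. If $\beta=c_\alpha(\varepsilon)$ is a limit point of $C_\alpha$, then $C_\alpha\cap\beta$ is determined by $\eta_\alpha$ and $c_\alpha\restriction\varepsilon$.

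(i): Here $\varepsilon<\eta_\alpha\leq\lambda$. So for fixed $\beta$ there are in $W$ at most $\lambda$ such pairs.

(ii): Let $D\in W$ be a closed unbounded subset of $\kappa$ consisting of limit ordinals that are singular in $W$. Arrange that $c_\alpha(0)>\eta_\alpha$ if $\alpha\in D$, and $c_\alpha(0)\geq\sup(D\cap\alpha)$ otherwise. Let $\beta<\alpha$ be a limit point of $C_\alpha$. If $\alpha\in D$, then $\eta_\alpha<\beta$. Otherwise $\eta_\alpha\leq\alpha<\min(D\setminus\beta)$. So for fixed $\beta$ there are at most $\sigma$ values of $\eta_\alpha$. Moreover $c_\alpha\restriction\varepsilon$ is a subset of $\beta\times\beta$ lying in $W$, and there are fewer than $\kappa$ of these.
\hfill$\square$

\begin{Cor}
If $\square^\ast_\sigma$ fails, then $\sigma^+$ is Mahlo in every inner model of GCH.
\end{Cor}

{\bf Proof.} Let $W$ be such a model. By Observation 5.1 (i), $\kappa$ is not the successor of a regular cardinal in $W$. By Observation 3.2 and Proposition 4.4, it is not the successor of a singular cardinal there either. So it is inaccessible in $W$, and Observation 5.1 (ii) shows that it is Mahlo.
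\hfill$\square$

\begin{Def}
For a cardinal $\lambda>\sigma$, $(\lambda^+,\lambda)\chang(\sigma^+,\sigma)$ means that for every $c:(\lambda^+)^{<\omega}\rightarrow\lambda$, there is $A\subseteq\lambda^+$ of size $\sigma^+$ with $|c[A^{<\omega}]|\leq\sigma$.
\end{Def}

This is equivalent to the usual model-theoretic formulation (see \cite{EH}).

\begin{Cor}
If $(\lambda^+,\lambda)\chang(\sigma^+,\sigma)$ holds for some tame singular $\lambda>\sigma$, then $\square^\ast_\sigma$ holds.
\end{Cor}

{\bf Proof.} Take a limit $\chi>\lambda^+$ such that $V_\chi$ satisfies the finite fragment of ZFC used in Sections 3 and 4. Using dummy variables, combine the Skolem terms of $(V_\chi,\in,\lambda)$ into a single $c:(\lambda^+)^{<\omega}\rightarrow\lambda$, replacing values outside $\lambda$ with $0$. Let $A$ be as in Definition 5.3, and let $N$ be its Skolem hull. Then $|N\cap\lambda|\leq\sigma$ and $|N\cap\lambda^+|=\kappa$.

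For $\gamma\in N\cap\lambda^+$, the set $N\cap\gamma$ injects into $N\cap\lambda$. Hence $\ot(N\cap\lambda^+)=\kappa$. So in the transitive collapse of $N$, $\kappa$ is the successor of a tame singular cardinal. Apply Proposition 4.4.
\hfill$\square$

\begin{fact}
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{Baumgartner})} PFA implies that there are no $\aleph_2$-Aronszajn trees.
\item {\rm (Todor\v cevi\'c and Veli\v ckovi\'c, see \cite{Jech})} PFA implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\item {\rm (\cite{Viale})} PFA implies that $\rho^{\aleph_0}=\rho^+$ for every uncountable cardinal $\rho$ of cofinality $\omega$.
\item {\rm (\cite{Shelah}, \cite{Matet})} The conclusion of {\rm (iii)} implies that $\cf([\rho]^{\leq\nu})\leq\rho^+$ for all infinite cardinals $\nu\leq\rho$.
\end{enumerate}
\end{fact}

\begin{Cor}
Assume PFA, and let $\lambda$ be a singular cardinal that is a strong limit or has cofinality at most $\aleph_1$. Then $(\lambda^+,\lambda)\chang(\aleph_2,\aleph_1)$ fails.
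\end{Cor}

{\bf Proof.} If $\cf(\lambda)\leq\aleph_1$, then clause (a) of Definition 3.1 follows from Fact 5.5 (iii) and (iv), and clause (b) from Fact 5.5 (ii). So $\lambda$ is tame in both cases. By Facts 4.2 and 5.5 (i), $\square^\ast_{\aleph_1}$ fails. Now use Corollary 5.4.
\hfill$\square$

\medskip

PFA puts no upper bound on $2^{\aleph_2}$, so $\aleph_{\omega_1}$ need not be a strong limit here. This is why Case 2 of Proposition 4.4 is needed.

\section{Sparse families}

The terminology of this section comes from \cite{KMS}.

\begin{Def}
A family of sets is \emph{$\sigma^+$-sparse} if no set of size $\sigma$ includes $\sigma^+$ of its members.
\end{Def}

\begin{Pro}
Let $\lambda$ be a strong limit cardinal with $\cf(\lambda)\leq\sigma<\lambda$, and suppose that $(\lambda^+,\lambda)\chang(\sigma^+,\sigma)$ fails. Then there is a $\sigma^+$-sparse family of size $\lambda^+$ consisting of subsets of $\lambda$ of size $\cf(\lambda)$.
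\end{Pro}

{\bf Proof.} Let $c$ be a counterexample to Chang's conjecture. Put $\theta=\cf(\lambda)$, and let $\langle\lambda_i:i<\theta\rangle$ be an increasing sequence of infinite cardinals with supremum $\lambda$. For $\gamma<\lambda^+$, fix a surjection $e_\gamma:\lambda\rightarrow\gamma+1$ with $e_\gamma(0)=\gamma$, and put $P_\gamma=\{p<\lambda:e_\gamma(p)<\gamma\}$.

By recursion on $\gamma$ we define a function $t_\gamma$ on $\theta$. Its value at $i$ is the list of the following four objects:
\begin{enumerate}[\rm (1)]
\item the set of all $(p,q)\in\lambda_i\times\lambda_i$ with $e_\gamma(p)<e_\gamma(q)$;
\item the map $\vec p\mapsto\min\{c(e_\gamma\circ\vec p),\lambda_i\}$ on $\lambda_i^{<\omega}$;
\item the map $(p,j)\mapsto t_{e_\gamma(p)}(j)$ on $(P_\gamma\cap\lambda_i)\times i$;
\item the set of all $(p,q,j)\in(P_\gamma\cap\lambda_i)^2\times\theta$ with $t_{e_\gamma(p)}(j)=t_{e_\gamma(q)}(j)$.
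\end{enumerate}
Since $\lambda$ is a strong limit of cofinality $\theta$, an induction on $i$ shows that $|\{t_\gamma(i):\gamma<\lambda^+\}|<\lambda$. Hence the graphs $K_\gamma=\{(i,t_\gamma(i)):i<\theta\}$ are subsets of one set of size $\lambda$. They are pairwise distinct, because the objects (1) together determine $\gamma$. It remains to see that they form a $\sigma^+$-sparse family.

Call $A\subseteq\lambda^+$ \emph{narrow} if $|\bigcup_{\gamma\in A}K_\gamma|\leq\sigma$. Assume that there is a narrow set of size $\kappa$. Choose one, $A$, of order type $\kappa$ and with the least possible supremum. Then no $\gamma\in A$ has a narrow subset of size $\kappa$. For $\beta<\gamma$ in $A$, let $p(\beta,\gamma)$ be the least $p$ with $e_\gamma(p)=\beta$. Let $P$ be the set of all these ordinals.

\medskip

{\bf Claim.} $|P|\leq\sigma$.

\smallskip

{\bf Proof of the claim.} If not, there are $\beta_\xi<\gamma_\xi$ in $A$, for $\xi<\kappa$, such that the ordinals $p_\xi=p(\beta_\xi,\gamma_\xi)$ are distinct. As $\theta\leq\sigma$ and $A$ is narrow, we may assume that for a single $i<\theta$, we have $p_\xi<\lambda_i$ and $t_{\gamma_\xi}(i)=t_{\gamma_0}(i)$ for all $\xi$.

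Put $\delta_\xi=e_{\gamma_0}(p_\xi)$. By (1), $\delta_\xi<\gamma_0$. If $p_\xi<p_\zeta$, then $e_{\gamma_\zeta}(p_\xi)\neq e_{\gamma_\zeta}(p_\zeta)$ by the minimality of $p_\zeta$, so (1) gives $\delta_\xi\neq\delta_\zeta$.

Let $j<\theta$, and choose $k<\theta$ above $i$ and $j$. Suppose that $t_{\gamma_\xi}(k)=t_{\gamma_\zeta}(k)$ and $t_{\beta_\xi}(j)=t_{\beta_\zeta}(j)$. By (3) at level $k$,
\[t_{e_{\gamma_\xi}(p_\zeta)}(j)=t_{e_{\gamma_\zeta}(p_\zeta)}(j)=t_{\beta_\zeta}(j)=t_{\beta_\xi}(j)=t_{e_{\gamma_\xi}(p_\xi)}(j).\]
So $(p_\xi,p_\zeta,j)$ belongs to the object (4) of $t_{\gamma_\xi}(i)$, and therefore to that of $t_{\gamma_0}(i)$. In other words, $t_{\delta_\xi}(j)=t_{\delta_\zeta}(j)$.

Thus $t_{\delta_\xi}(j)$ depends only on the pair $(t_{\gamma_\xi}(k),t_{\beta_\xi}(j))$, which takes at most $\sigma$ values. It follows that $\{\delta_\xi:\xi<\kappa\}$ is a narrow subset of $\gamma_0$ of size $\kappa$. This is impossible, so the claim holds.

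\medskip

Every nonempty finite sequence from $A$ has the form $e_\gamma\circ\vec p$, where $\gamma\in A$ is its largest term and $\vec p$ is a sequence from $P\cup\{0\}$. By (2), its image under $c$ can be read off from $\vec p$ and $t_\gamma(i)$ for any large enough $i$. Hence $|c[A^{<\omega}]|\leq\sigma$, contrary to the choice of $c$.
\hfill$\square$

\begin{Cor}
At least one of the following holds:
\begin{enumerate}[\rm (i)]
\item There is a special $\sigma^+$-Aronszajn tree.
\item For every strong limit $\lambda$ with $\cf(\lambda)\leq\sigma<\lambda$, there is a $\sigma^+$-sparse subfamily of $[\lambda]^{\cf(\lambda)}$ of size $\lambda^+$.
\end{enumerate}
\end{Cor}

{\bf Proof.} Combine Observation 3.2, Fact 4.2, Corollary 5.4 and Proposition 6.2.
\hfill$\square$

\medskip

{\bf QUESTION.} Does Corollary 6.3 remain true with ``tame'' in place of ``strong limit''?

\end{document}
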